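\documentclass{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\eqdef}{\triangleq}
\newcommand{\unit}{\mathbf{1}}
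\newcommand{\eps}{\varepsilon}
\newcommand{\rev}{_{\mathsf{rev}}}
\newcommand{\kl}[2]{D(#1 \,\|\, #2)}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\title{Classification of Doubly Autoparallel \\ Families of Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wolfer and Watanabe proved that reversible Markov kernels constitute an em-family, that is, an exponential family which is also a mixture family. We characterize all em-families of Markov kernels. Over any strongly connected graph, those passing through a given kernel are in bijection with the reduced equitable partitions of an explicit matrix. For positive kernels we obtain a complete list: every em-family is an embedded copy either of all kernels over a multigraph, or of those that satisfy a skew detailed balance equation. This determines the largest dimension of a proper em-family. Over any symmetric graph, we list the em-families that lie inside the reversible family and those that contain it. Finally, we construct an em-family on eleven states showing that the dichotomy for positive kernels fails over general graphs, even up to isomorphism and rescaling of the metric.
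\end{abstract}

\tableofcontents

\section{Introduction}
\label{section:introduction}

Exponential families (e-families) and mixture families (m-families) are the two kinds of flat models in information geometry. A model of both kinds is called an \emph{em-family}, or a doubly autoparallel submanifold. Such models are convenient because both information projections onto them obey a Pythagorean identity. \citet[Theorems~5.1 and~5.4]{ww2021} discovered that the reversible Markov kernels over a connected symmetric graph form an em-family. The property is uncommon: on three or more states, it fails for symmetric, doubly stochastic and memoryless kernels \citep[Section~8]{ww2021}.

This raises two questions. What are all the em-families of Markov kernels? And is reversibility one example among many, or is it singled out by the geometry? For distributions on a finite set, every em-family is an embedded copy of a whole probability simplex \citep{nagaoka2017, ohara2017}. For Markov kernels, time reversal is a second source of examples.

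In this article we answer the first question by a combinatorial criterion that holds over every graph. We answer the second by proving that for positive kernels there is no third source.

\subsection{Related work}

The dually flat structure of irreducible kernels is due to \citet{nagaoka2005}, and was applied to estimation by \citet{hayashi2016}. \citet{ww2024} introduced Markov embeddings, which preserve e-families but in general not m-families. \citet{ww2026} proved that a linearly constrained family of kernels is an e-family exactly when it has the same dimension as its exponential hull, and they computed that hull for lumpable kernels. Their criterion tests a given family. To our knowledge, no classification of em-families of kernels was available, even for the complete graph.

For distributions, the classification was obtained by \citet{nagaoka2017} and \citet{ohara2017}, and was extended to totally umbilical submanifolds by \citet{ueno2026}. The first two works show that the generators of an em-family form an algebra of functions. Our Section~\ref{section:general} combines this idea with a comparison of dimensions as in \citet{ww2026}. Generators of Markov families are equivalence classes that cannot be multiplied, so we work with functions on states and edges together.

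Skew detailed balance is a familiar device in non-reversible Monte Carlo methods \citep{turitsyn2011, andrieu2021}. For a fixed stationary distribution, Pythagorean identities for it were proved by \citet{choi2024}, and related identities for group averages by \citet{choi2025}. We refer to \citet{amari2000} for information geometry and to \citet{godsil2001} for equitable partitions.

\subsection{Outline and main results}

Section~\ref{section:preliminaries} fixes the notation. In Section~\ref{section:general}, we attach a matrix $H_P$ to each kernel $P$, and identify the em-families through $P$ with the reduced equitable partitions of $H_P$ (Theorem~\ref{theorem:general}). No assumption is made on the graph beyond strong connectedness. In Section~\ref{section:projections}, we study information projections, and show that when every state has a loop, em-families correspond to conditional expectations that preserve stationarity (Theorem~\ref{theorem:loops}).

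Section~\ref{section:positive} contains our main result: each em-family of positive kernels is a copy of a full family or of a skew-reversible family (Theorem~\ref{theorem:positive}). A sharp bound on dimensions follows (Corollary~\ref{corollary:dimension}). In Section~\ref{section:reversible}, we find all em-families below (Theorem~\ref{theorem:below}) and above (Theorem~\ref{theorem:above}) the reversible family of an arbitrary symmetric graph. We deduce a geometric characterization of reversibility (Corollary~\ref{corollary:unique}). In Section~\ref{section:exotic}, we disprove the extension of Theorem~\ref{theorem:positive} to all graphs (Theorem~\ref{theorem:exotic}).

\section{Preliminaries}
\label{section:preliminaries}

Products, quotients and logarithms of functions are taken pointwise. We write $\unit_S$ for the indicator of a set $S$, $\delta_u$ for that of a point $u$, and $z(S) = \sum_{u \in S} z(u)$.

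\subsection{Kernels and flows}

A \emph{graph} $(\cX, \cE)$ is finite, directed and strongly connected, with at least one edge. An edge $e$ goes from the state $s(e)$ to the state $t(e)$. The usual setting is $\cE \subset \cX^2$, but we allow parallel edges, because they arise in quotients. The set $\cW = \cW(\cX, \cE)$ of \emph{kernels} consists of the positive functions $P$ on $\cE$ with $\sum_{s(e) = x} P(e) = 1$ for all $x \in \cX$.

Let $\cU \eqdef \cX \sqcup \cE$. A \emph{flow} is a function $z \in \R^\cU$ such that
\begin{equation}
\label{eq:flow}
z(x) = \sum_{s(e) = x} z(e) = \sum_{t(e) = x} z(e), \qquad x \in \cX.
\end{equation}
Its \emph{mass} is $z(\cX) = z(\cE)$, and $\cZ$ denotes the vector space of flows. A kernel $P$ with stationary distribution $\pi$ and edge measure $Q(e) = \pi(s(e)) P(e)$ defines a flow $q_P$, equal to $\pi$ on $\cX$ and to $Q$ on $\cE$. The map $P \mapsto q_P$ is a diffeomorphism onto the positive flows of mass one. These flows span $\cZ$.

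For $g \in \R^\cE$ we put $z[g] \eqdef \sum_e z(e) g(e)$. For $a \in \R^\cU$ we define $\nabla a \in \R^\cE$ by
$$\nabla a(e) \eqdef a(e) - a(s(e)).$$
Let $\eps = 1$ on $\cE$ and $\eps = -1$ on $\cX$. Then for every kernel $P$ and every flow $z$,
\begin{equation}
\label{eq:pairing}
\log P = \nabla \log q_P, \qquad z[\nabla a] = \sum_{u \in \cU} \eps(u) z(u) a(u).
\end{equation}
The information divergence is $\kl{P}{P'} \eqdef q_P[\log P - \log P']$. It is positive unless $P = P'$.

\subsection{Mixture family and exponential family}

Let $\cN \subset \R^\cE$ be the space of functions $e \mapsto f(t(e)) - f(s(e)) + \alpha$, with $f \in \R^\cX$ and $\alpha \in \R$. By \eqref{eq:flow} and linear duality,
\begin{equation}
\label{eq:duality}
g \in \cN \iff z[g] = 0 \text{ for all flows $z$ of mass zero}.
\end{equation}
Given $P \in \cW$ and $g \in \R^\cE$, the Perron--Frobenius theorem provides a unique kernel $P \oplus g$ of the form
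$$\log (P \oplus g)(e) = \log P(e) + g(e) + f(t(e)) - f(s(e)) - \psi_P(g).$$
Here $\psi_P(g)$ and $f$ are the logarithms of the Perron root and right eigenvector of $P \exp(g)$, the weights of parallel edges being added. The map $g \mapsto P \oplus g$ induces a diffeomorphism from $\R^\cE / \cN$ onto $\cW$ \citep{nagaoka2005}. For a flow $z$ of mass one,
\begin{equation}
\label{eq:tilt}
z[\log (P \oplus g) - \log P] = z[g] - \psi_P(g), \qquad \frac{d}{d\theta}\Big|_{\theta = 0} \psi_P(\theta g) = q_P[g].
\end{equation}
The second identity holds because $\psi_P(\theta g) - \theta q_P[g] = \kl{P}{P \oplus \theta g}$ is minimal at $\theta = 0$.

\begin{definition}
A non-empty set $\cV \subset \cW$ is an \emph{m-family} if $\cV = \set{P \colon q_P \in \cL}$ for a linear space $\cL \subset \cZ$. It is an \emph{e-family} if $\cV = \set{P \oplus g \colon g \in \cG}$ for a kernel $P$ and a linear space $\cG \supset \cN$. In that case any member of $\cV$ can serve as $P$, and $\dim \cV = \dim \cG / \cN$. It is an \emph{em-family} if it is both.
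\end{definition}

\section{The em-families of an arbitrary graph}
\label{section:general}

Throughout this section and the next, we fix $P \in \cW$ and write $q = q_P$.

\subsection{The response matrix}

Let $\cB$ be the space of all $b \in \R^\cU$ such that $qb$ is a flow of mass zero.

\begin{lemma}
\label{lemma:response}
For each $a \in \R^\cU$, there is a unique $b \in \cB$ with $\nabla b - \nabla a \in \cN$.
\end{lemma}

\begin{proof}
Put $g = \nabla a - q[\nabla a]$. Since $q[g] = 0$, the Poisson equations of $P$ and of its time reversal,
$$v(x) = \sum_{s(e) = x} \frac{q(e)}{q(x)} \big( g(e) + v(t(e)) \big), \qquad w(x) = \sum_{t(e) = x} \frac{q(e)}{q(x)} \big( g(e) + w(s(e)) \big),$$
have solutions $v, w \in \R^\cX$ of stationary mean zero. Define
\begin{equation}
\label{eq:response}
b(x) = w(x) + v(x), \qquad b(e) = w(s(e)) + g(e) + v(t(e)).
\end{equation}
The Poisson equations say that $qb$ satisfies \eqref{eq:flow}, and its mass is zero. Moreover $\nabla b(e) = g(e) + v(t(e)) - v(s(e))$, which proves existence.

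For uniqueness, let $b \in \cB$ with $\nabla b \in \cN$. By \eqref{eq:flow}, $\sum_{s(e) = x} q(e) \nabla b(e) = 0$ for every $x$. Together with \eqref{eq:duality}, this gives
$$0 = (qb)[\nabla b] = \sum_e q(e) \big(\nabla b(e)\big)^2.$$
Thus $b(e) = b(s(e))$ for all $e$. The restriction of $qb$ to $\cX$ is then a $P$-invariant vector with sum zero, so $b = 0$ by irreducibility.
\end{proof}

\begin{definition}[Response matrix]
The \emph{response matrix} $H_P \in \R^{\cU \times \cU}$ is the matrix of the linear map $a \mapsto b$ given by \eqref{eq:response}.
\end{definition}

By Lemma~\ref{lemma:response}, $H_P$ is a projection onto $\cB$, and $H_P a = 0$ if and only if $\nabla a \in \cN$. The name reflects the fact that $H_P a$ is the derivative of $\log q_{P \oplus \theta \nabla a}$ at $\theta = 0$.

\subsection{Equitable partitions}

For a partition $\cC$ of $\cU$, let $[u]$ be the class of $u$, and let $\cA = \cA_\cC$ be the algebra of functions that are constant on each class. We consider the m-family and the e-family
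$$\cV_m(P, \cC) \eqdef \set{P' \in \cW \colon q_{P'} / q \in \cA}, \qquad \cV_e(P, \cC) \eqdef \set{P \oplus \nabla a \colon a \in \cA}.$$
By \eqref{eq:pairing},
\begin{equation}
\label{eq:inclusion}
\log P' - \log P \in \nabla \cA \quad \text{for } P' \in \cV_m(P, \cC), \qquad \text{hence} \qquad \cV_m(P, \cC) \subset \cV_e(P, \cC).
\end{equation}
Conversely, every non-empty $\cV \subset \cW$ has a \emph{canonical partition} $\cC_\cV$, in which $u$ and $u'$ share a class when $q_{P'}(u) / q_{P'}(u')$ does not depend on $P' \in \cV$. If $P \in \cV$, then $\cV \subset \cV_m(P, \cC_\cV)$.

\begin{lemma}
\label{lemma:hull}
If $\cV$ is an m-family containing $P$, then $\cV_e(P, \cC_\cV)$ is the smallest e-family containing $\cV$.
\end{lemma}

\begin{proof}
It contains $\cV$ by \eqref{eq:inclusion}. The flows of the members of $\cV$ are the positive functions $q(1 + f)$, where $f$ ranges over a linear space $\cF \subset \cB$. Two elements of $\cU$ share a class of $\cC_\cV$ exactly when no $f \in \cF$ distinguishes them. A real vector space is not a finite union of proper subspaces, so some $f \in \cF$ takes distinct values on distinct classes. By interpolation, $\cA$ consists of the polynomials in $f$.

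Let $\set{P \oplus g \colon g \in \cG}$, with $\cG \supset \cN$, be an e-family containing $\cV$. By \eqref{eq:pairing}, $\nabla \log (1 + \theta f) \in \cG$ for all small $\theta$. Taking Taylor coefficients, $\nabla (f^k) \in \cG$ for all $k \geq 1$. Since $\nabla 1 = 0$, we obtain $\nabla \cA \subset \cG$.
\end{proof}

\begin{definition}
A partition $\cC$ is \emph{equitable} for $H_P$ if $H_P \cA \subset \cA$. Equivalently, for any classes $c, c'$, the sum $\sum_{u' \in c'} H_P(u, u')$ is the same for all $u \in c$. These sums are the entries of the \emph{quotient matrix}. We call $\cC$ \emph{reduced} if the rows of the quotient matrix are pairwise distinct.
\end{definition}

\begin{theorem}[Characterization of em-families]
\label{theorem:general}
Let $(\cX, \cE)$ be any graph and $P \in \cW(\cX, \cE)$.
\begin{enumerate}
\item[$(i)$] If $\cC$ is equitable for $H_P$, then $\cV_m(P, \cC) = \cV_e(P, \cC)$. This set is an em-family, and its dimension is the rank of the quotient matrix.
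\item[$(ii)$] If $\cV$ is an em-family containing $P$, then $\cC_\cV$ is equitable for $H_P$ and $\cV = \cV_m(P, \cC_\cV)$.
\item[$(iii)$] The map $\cV \mapsto \cC_\cV$ is a bijection from the em-families containing $P$ onto the reduced equitable partitions of $H_P$.
\end{enumerate}
\end{theorem}

\begin{proof}
For any partition,
$$\dim \cV_m(P, \cC) = \dim (\cA \cap \cB), \qquad \dim \cV_e(P, \cC) = \dim (\nabla \cA + \cN) / \cN = \dim H_P \cA.$$
As $H_P$ is a projection onto $\cB$, we have $\cA \cap \cB \subset H_P \cA$, with equality exactly when $H_P \cA \subset \cA$. The two families therefore have the same dimension if and only if $\cC$ is equitable.

In that case $\cV_m(P, \cC)$ is open in $\cV_e(P, \cC)$, being a submanifold of the same dimension. It is also closed, and $\cV_e(P, \cC)$ is connected. This proves $(i)$.

If $\cV$ is an em-family containing $P$, then Lemma~\ref{lemma:hull} gives
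$$\cV \subset \cV_m(P, \cC_\cV) \subset \cV_e(P, \cC_\cV) = \cV.$$
The dimensions agree, and $(ii)$ follows.

Finally, let $\cC$ be equitable and $\cV = \cV_m(P, \cC)$. Then $\cC_\cV$ groups the elements of $\cU$ that no function in $\cA \cap \cB = H_P \cA$ distinguishes. So $\cC_\cV = \cC$ if and only if $\cC$ is reduced. With $(i)$ and $(ii)$, this proves $(iii)$.
\end{proof}

\begin{example}
Suppose that there is one state, so that $\cW$ is the open simplex of distributions on $\cE$. Then $H_P a(e) = a(e) - \sum_{e'} P(e') a(e')$, and every partition in which the state is alone is equitable. We recover the description of \citet{nagaoka2017} and \citet{ohara2017}.
\end{example}

\begin{corollary}
Only finitely many em-families pass through a given kernel. The smallest em-family containing a set $\cV \ni P$ is $\cV_m(P, \cC)$, where $\cC$ is obtained from $\cC_\cV$ by repeating the following step until nothing changes: separate $u$ from $u'$ whenever $H_P \unit_c(u) \neq H_P \unit_c(u')$ for some current class $c$.
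\end{corollary}

\begin{proof}
Finiteness follows from $(iii)$. The procedure, which is the usual color refinement, stops at an equitable partition after at most $\abs{\cU}$ rounds. An equitable partition that refines the current one also refines the next one. So if $\cV' \supset \cV$ is an em-family, then $\cC_{\cV'}$ refines $\cC$, and $\cV' \supset \cV_m(P, \cC)$.
\end{proof}

\section{Information projections and conditional expectations}
\label{section:projections}

To understand which partitions can be equitable, we will project short cycles of the graph onto the family. For a flow $z$ and a class $c$, let
$$\mu_c(z) \eqdef z[\nabla \unit_c] = z(c \cap \cE) - z(c \cap \cX), \qquad \mu(z) \eqdef (\mu_c(z))_{c \in \cC}.$$

\begin{lemma}
\label{lemma:projection}
Let $\cC$ be equitable for $H_P$, let $\cV = \cV_m(P, \cC)$, and let $z \geq 0$ be a flow of mass one.
\begin{enumerate}
\item[$(i)$] There is a flow $z' \geq 0$ of mass one with $z' / q \in \cA$ and $\mu(z') = \mu(z)$.
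\item[$(ii)$] If $\dim \cV \geq 1$, then $\mu(z) \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, assume first that $z > 0$. The function $P' \mapsto z[\log P']$ has compact superlevel sets in $\cW$, so it has a maximizer $P'$ on the closed set $\cV$. For $a \in \cA$, the curve $P' \oplus \theta \nabla a$ stays in $\cV$. By \eqref{eq:tilt}, maximality gives $z[\nabla a] = q_{P'}[\nabla a]$, and we take $z' = q_{P'}$. For general $z$, we apply this to $(1 - \tau) z + \tau q$ and let $\tau \downarrow 0$, using compactness of the set of non-negative flows of mass one.

For $(ii)$, suppose that $z[\nabla a] = 0$ for all $a \in \cA$. Since $P \oplus \theta \nabla a \in \cV_m(P, \cC)$, equations \eqref{eq:inclusion} and \eqref{eq:tilt} show that $\psi_P(\theta \nabla a) = 0$ for all $\theta$. Differentiating, $q[\nabla a] = 0$ for all $a \in \cA$. By \eqref{eq:inclusion} again, $\kl{P}{P'} = 0$ for all $P' \in \cV$, so $\cV = \set{P}$.
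\end{proof}

We call a partition \emph{split} if no class contains both a state and an edge. For a split partition, define the conditional expectation $\EE$ and its transpose $\Pi$ by
$$\EE a(u) \eqdef \frac{(qa)([u])}{q([u])}, \qquad \Pi z(u) \eqdef q(u) \frac{z([u])}{q([u])}.$$
The operator $\EE$ also acts on $\R^\cE$, and $\Pi$ preserves $z(\cE)$. Since $\eps$ is constant on classes,
\begin{equation}
\label{eq:adjoint}
\Pi(qa) = q \, \EE a, \qquad \sum_u \eps(u) z(u) \, \EE a(u) = \sum_u \eps(u) \, \Pi z(u) \, a(u).
\end{equation}

\begin{proposition}
\label{proposition:split}
A split partition $\cC$ is equitable for $H_P$ if and only if $\Pi \cZ \subset \cZ$. In this case, given $P' \in \cW$, define $P_m, P_e \in \cV_m(P, \cC)$ by
$$q_{P_m} = \Pi q_{P'}, \qquad P_e = P \oplus \EE(\log P' - \log P).$$
Then for every $\bar{P} \in \cV_m(P, \cC)$,
$$\kl{P'}{\bar{P}} = \kl{P'}{P_m} + \kl{P_m}{\bar{P}}, \qquad \kl{\bar{P}}{P'} = \kl{\bar{P}}{P_e} + \kl{P_e}{P'}.$$
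\end{proposition}

\begin{proof}
If $\cC$ is equitable, the flow $z'$ of Lemma~\ref{lemma:projection} satisfies $z'(c) = z(c)$ for all classes, so $z' = \Pi z$. By linearity, $\Pi \cZ \subset \cZ$.

Conversely, assume $\Pi \cZ \subset \cZ$, and let $a \in \cA$ and $b = H_P a$. By \eqref{eq:adjoint}, $\EE b \in \cB$, and for every flow $z$ of mass zero,
$$z[\nabla(\EE b - a)] = z[\nabla \EE(b - a)] = (\Pi z)[\nabla(b - a)] = 0.$$
By \eqref{eq:duality} and uniqueness in Lemma~\ref{lemma:response}, $b = \EE b \in \cA$. So $\cC$ is equitable.

The two sides of the first Pythagorean identity differ by $(q_{P'} - q_{P_m})[\log P_m - \log \bar{P}]$. This vanishes because $\mu(q_{P'}) = \mu(q_{P_m})$ and $\log P_m - \log \bar{P} \in \nabla \cA$. With $g = \log P' - \log P$, the two sides of the second differ by $(q_{\bar{P}} - q_{P_e})[\EE g - g]$. This vanishes because $q_{\bar{P}} - q_{P_e} \in q \cA$.
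\end{proof}

When $P$ is reversible and $\cC$ only pairs each edge with its opposite, $\Pi$ symmetrizes the edge measure, which clearly preserves flows. Proposition~\ref{proposition:split} then recovers the double autoparallelity of the reversible family, together with the projections of \citet[Theorem~6.1]{ww2021} over a symmetric graph.

\begin{theorem}
\label{theorem:loops}
Suppose that every state has a loop. Then the canonical partition of an em-family of positive dimension is split. The em-families containing $P$ are exactly the sets $\cV_m(P, \cC)$, where $\cC$ is split and $\Pi \cZ \subset \cZ$.
\end{theorem}

\begin{proof}
Let $\cV \ni P$ be an em-family of positive dimension, and $\cC = \cC_\cV$. Take a state $x$, a loop $e$ at $x$, and the flow $z = \delta_x + \delta_e$. By Lemma~\ref{lemma:projection}-$(ii)$, $e$ is not in the class $c = [x]$. The flow $z'$ of Lemma~\ref{lemma:projection}-$(i)$ therefore satisfies
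$$z'(c \cap \cE) - z'(c \cap \cX) = -1.$$
Since $z'$ is non-negative with mass one, $z'(c \cap \cX) = 1$ and $z'(c \cap \cE) = 0$. The first equality shows that $z'$ is a positive multiple of $q$ on $c$, and the second then forces $c \cap \cE = \emptyset$. So $\cC$ is split.

The last claim follows from Theorem~\ref{theorem:general} and Proposition~\ref{proposition:split}, the family $\set{P}$ being given by the split partition $\set{\cX, \cE}$.
\end{proof}

\section{The em-families of positive kernels}
\label{section:positive}

We describe two constructions of em-families, and then prove that they are exhaustive for $\cE = \cX^2$.

\subsection{Reversals and coupling embeddings}

\begin{definition}[Skew-reversible family]
A \emph{reversal} of a graph $(\cY, \cD)$ is an involution $\sigma$ of $\cY \sqcup \cD$ that preserves $\cY$ and $\cD$, and satisfies $s(\sigma d) = \sigma t(d)$ for all $d \in \cD$. Its \emph{skew-reversible family} is
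$$\cW_\sigma(\cY, \cD) \eqdef \set{P \in \cW(\cY, \cD) \colon q_P \circ \sigma = q_P}.$$
\end{definition}

If $z$ is a flow then so is $z \circ \sigma$, and averaging shows that $\cW_\sigma$ is non-empty. When $\cD \subset \cY^2$, the condition is the skew detailed balance equation $Q(y, y') = Q(\sigma y', \sigma y)$. If in addition $\sigma$ fixes each state, then $\cW_\sigma$ is the reversible family $\cW\rev$.

A \emph{quotient map} $\kappa \colon (\cX, \cE) \to (\cY, \cD)$ sends $\cX$ onto $\cY$ and $\cE$ onto $\cD$, and commutes with $s$ and $t$. Summing a flow $z$ over the fibers of $\kappa$ gives a flow $\kappa_\star z$.

\begin{definition}[Coupling embedding]
Let $\kappa$ be a quotient map, and let $\Lambda$ be a positive function on $\cU$ whose restriction $\Lambda_u$ to each fiber $\kappa^{-1}(u)$ is a probability distribution. Assume that for each $d \in \cD$, the images of $\Lambda_d$ under $s$ and $t$ are $\Lambda_{s(d)}$ and $\Lambda_{t(d)}$. We call
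$$\Lambda_\star z \eqdef \Lambda \cdot (z \circ \kappa)$$
a \emph{coupling embedding}.
\end{definition}

The assumption says that $\Lambda_d$ is a coupling of $\Lambda_{s(d)}$ and $\Lambda_{t(d)}$. It ensures that $\Lambda_\star$ sends flows to flows of the same mass, and $\kappa_\star$ is a left inverse. On kernels, $\Lambda_\star$ sends $P^\flat \in \cW(\cY, \cD)$ to
$$P(e) = P^\flat(\kappa(e)) \frac{\Lambda(e)}{\Lambda(s(e))}.$$
It thus preserves the divergence, and hence the Fisher metric. Apart from the presence of parallel edges, these maps are particular Markov embeddings in the sense of \citet{ww2024}, whose memoryless embeddings correspond to product couplings.

\begin{definition}[Standard family]
A subset of $\cW(\cX, \cE)$ is \emph{standard} if it is the image under a coupling embedding of a full family $\cW(\cY, \cD)$ or of a skew-reversible family $\cW_\sigma(\cY, \cD)$.
\end{definition}

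\begin{example}
Let a group act on $\cX$. Take for $\cY$ and $\cD$ its orbits on $\cX$ and $\cX^2$, with $\Lambda$ uniform on each orbit. The image of $\cW(\cY, \cD)$ is the family of positive invariant kernels. For a transitive action, $\cY$ is a single state and $\cD$ consists of parallel loops.
\end{example}

\begin{lemma}
\label{lemma:standard}
Over any graph, a standard family $\cV$ is an em-family. It equals $\cV_m(P, \cC)$ for each $P \in \cV$, where the classes of $\cC$ are the fibers of $\kappa$ in the full case, and the preimages of the orbits of $\sigma$ in the skew-reversible case.
\end{lemma}

\begin{proof}
To treat both cases at once, let $\sigma$ denote the identity in the full case. Write $q = q_P = \Lambda_\star q^\flat$ with $q^\flat \circ \sigma = q^\flat$. A flow $z$ satisfies $z / q \in \cA$ if and only if $z = \Lambda \cdot (z^\flat \circ \kappa)$ for a $\sigma$-invariant function $z^\flat$, and then $z^\flat = \kappa_\star z$ is a flow. Thus $\cV = \cV_m(P, \cC)$. For every flow $z$,
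$$\Pi z = \Lambda_\star \left( \frac{\kappa_\star z + (\kappa_\star z) \circ \sigma}{2} \right)$$
is a flow, so Proposition~\ref{proposition:split} applies.
\end{proof}

\subsection{The classification}

For the converse, we must recover a quotient graph and a reversal from a partition. We give each state $x$ two \emph{ports}, an exit $x^+$ and an entrance $x^-$. The state $x$ is \emph{attached} to $x^+$ and $x^-$, and an edge $e$ is attached to $s(e)^+$ and $t(e)^-$. For $I \subset \cX$, we write $I^+$, $I^-$ and $I^\pm$ for its exits, its entrances and all its ports.

Fix $P$, $q = q_P$ and a split partition $\cC$. The \emph{profile} of a port $n$ of $x$ is the function on edge classes
$$\lambda_n(c) \eqdef \frac{q(\set{e \in c \colon e \text{ is attached to } n})}{q(x)}.$$
Two ports are equivalent if their states share a class and their profiles are equal. An equivalence class $S$ of ports is called a \emph{side}, and $\lambda_S$ is its common profile. The next lemma is the key step. It shows that a class of states has at most two sides, however large the class is.

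\begin{lemma}
\label{lemma:sides}
Let $\cE = \cX^2$, and let $\cC$ be split and equitable for $H_P$.
\begin{enumerate}
\item[$(i)$] For each class $I$ of states, either $I^\pm$ is a side, or it is the union of two sides, each of which contains exactly one port of every $x \in I$.
\item[$(ii)$] The unordered pair of sides to which an edge is attached depends only on the class of the edge.
\end{enumerate}
\end{lemma}

\begin{proof}
For a function $k$ on ports, let $\partial k \in \R^\cU$ assign to $u$ the sum of $k$ over the two ports attached to $u$. The kernel of $\partial$ is spanned by $\chi = \unit_{\cX^+} - \unit_{\cX^-}$. Equation \eqref{eq:flow} says that $\cZ$ and $\im \partial$ are each other's annihilators for the non-degenerate form $\sum_u \eps(u) z(u) a(u)$. Hence $\Pi \cZ \subset \cZ$ and \eqref{eq:adjoint} give
$$\EE(\im \partial) \subset \im \partial.$$
If $n$ is a port of $x \in I$ on the side $S$, then
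\begin{equation}
\label{eq:ray}
\EE \partial \delta_n = \frac{q(x)}{q(I)} r_S,
\end{equation}
where $r_S$ equals $1$ on $I$, $0$ on the other states, and $q(I) \lambda_S(c) / q(c)$ on each edge class $c$. Distinct sides give non-proportional functions $r_S$, and all of them belong to the pointed cone
$$\cK \eqdef \set{r \in \cA \cap \im \partial \colon r \geq 0}.$$

\emph{Proof of $(i)$.} Every $r \in \cK$ can be written $r = \partial k$ with $k \geq 0$. Indeed, after adding a multiple of $\chi$ to $k$, we may assume that $\min_x k(x^+) = k(x_0^+) = 0$. As the graph is complete, $k(y^-) = r(x_0, y) \geq 0$ for all $y$. For such a $k$,
\begin{equation}
\label{eq:decomposition}
r = \EE r = \sum_n k(n) \, \EE \partial \delta_n.
\end{equation}
So $\cK$ is generated by the finitely many $r_S$. Call a side $S$ \emph{extreme} if $r_S$ spans an extreme ray of $\cK$. The functions $r_S$ of the extreme sides still generate $\cK$.

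Let $S \subset I^\pm$ be extreme, and write $r_S = \partial k_S$ with $k_S \geq 0$. By extremality, each non-zero term in \eqref{eq:decomposition} is proportional to $r_S$. So $k_S$ is supported on $S$. Evaluating $r_S$ at states gives
\begin{equation}
\label{eq:transversal}
k_S(x^+) + k_S(x^-) = 1, \qquad x \in I.
\end{equation}
In particular, $S$ contains a port of every $x \in I$.

For any side $S' \subset I^\pm$, the function $r_{S'}$ is a non-negative combination of the $r_S$ with $S$ extreme. Only sides in $I^\pm$ can appear, since $r_{S'}$ vanishes on $\cX \setminus I$. Thus $I^\pm$ contains an extreme side. If it contains just one, then every $r_{S'}$ is proportional to the same function, and $I^\pm$ is a single side. Otherwise it contains two disjoint sides that both meet every pair $\set{x^+, x^-}$ with $x \in I$, and these exhaust $I^\pm$. This proves $(i)$, and shows that every side is extreme.

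\emph{Proof of $(ii)$.} The number of ports of an edge $e$ that lie in $S$ is $\partial \unit_S(e)$, so we must show that $\partial \unit_S \in \cA$. If $S$ is one of two sides of a class, then $k_S = \unit_S$ by \eqref{eq:transversal}, and $\partial \unit_S = r_S \in \cA$.

Put $\nu_S = 1$ for these sides, and $\nu_S = 2$ for sides of the form $I^\pm$. Summing \eqref{eq:ray} over all ports gives $\partial 1 = \EE \partial 1 = \partial \sum_S \nu_S k_S$. Hence $\sum_S \nu_S k_S = 1 + \beta \chi$ for some $\beta \in \R$. Now let $S = I^\pm$. Restricting the last identity to $S$ and applying $\partial$, we find
$$2 r_S = \partial \unit_S + \beta j, \qquad j \eqdef \partial \unit_{I^+} - \partial \unit_{I^-}.$$
The function $j$ vanishes on states, and $j(x, y) = \unit_I(x) - \unit_I(y)$. By \eqref{eq:ray}, $\EE j = r_S - r_S = 0$, so $j$ is orthogonal to $r_S \in \cA$ in $\ell_2(q)$. It is also orthogonal to $\partial \unit_S$, because stationarity gives
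$$\sum_{x, y} q(x, y) \big( \unit_I(x) - \unit_I(y) \big) \big( \unit_I(x) + \unit_I(y) \big) = q(I) - q(I) = 0.$$
Therefore $\beta j = 0$, and $\partial \unit_S = 2 r_S \in \cA$.
\end{proof}

\begin{theorem}[Classification for positive kernels]
\label{theorem:positive}
A subset of $\cW(\cX, \cX^2)$ is an em-family if and only if it is standard.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lemma:standard}. For the other, Theorem~\ref{theorem:loops} lets us write the em-family as $\cV = \cV_m(P, \cC)$ with $\cC$ split and equitable. For a side $S \subset I^\pm$, let $\overline{S}$ be the other side in $I^\pm$ if there is one, and $\overline{S} = S$ otherwise.

\emph{The quotient graph.} Let $\kappa(x)$ be the side of $x^+$. By Lemma~\ref{lemma:sides}-$(i)$, the side of $x^-$ is $\overline{\kappa(x)}$. Put
$$\kappa(e) \eqdef \big( \kappa(s(e)), [e] \big), \qquad \cY \eqdef \kappa(\cX), \qquad \cD \eqdef \kappa(\cE).$$
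If $d = (S, c) \in \cD$, then by Lemma~\ref{lemma:sides}-$(ii)$ all edges of $c$ are attached to the same pair of sides $S, T$, possibly with $T = S$. We set $s(d) = S$ and $t(d) = \overline{T}$. This makes $(\cY, \cD)$ a graph and $\kappa$ a quotient map. Note that $\lambda_S(c)$ and $\lambda_T(c)$ are positive. In particular, $(T, c) \in \cD$ if and only if $T \in \cY$.

\emph{The embedding.} The fiber of $d$ consists of the edges of $c$ whose exit port lies in $S$. These are also the edges of $c$ whose entrance port lies in $T$. So the fiber carries $q$-mass $q(x) \lambda_S(c)$ out of each $x \in \kappa^{-1}(S)$, and $q(x) \lambda_T(c)$ into each $x \in \kappa^{-1}(\overline{T})$. With $q^\flat = \kappa_\star q$, it follows that
\begin{equation}
\label{eq:quotient}
q^\flat(d) = q^\flat(S) \lambda_S(c) = q^\flat(\overline{T}) \lambda_T(c),
\end{equation}
and that $\Lambda = q / (q^\flat \circ \kappa)$ defines a coupling embedding with $q = \Lambda_\star q^\flat$.

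Each class of states has the form $\kappa^{-1}\{S, \overline{S}\}$, and each class of edges has the form $\kappa^{-1}\set{(S, c), (T, c)}$. We now distinguish two cases, according to the set $\cY_0 = \{S \in \cY \colon \overline{S} \in \cY\}$.

\emph{Case $\cY_0 = \emptyset$.} Each class of states is then a single fiber. If $(S, c) \in \cD$, then $\overline{T} \in \cY$, so $T \notin \cY$. Hence each class of edges is also a single fiber. By Lemma~\ref{lemma:standard}, $\cV = \Lambda_\star \cW(\cY, \cD)$.

\emph{Case $\cY_0 \neq \emptyset$.} Suppose that $d = (S, c) \in \cD$ has its target $\overline{T}$ in $\cY_0$. Then $T \in \cY$, so $(T, c) \in \cD$. The target of this edge is $\overline{S}$, so $S \in \cY_0$. By strong connectedness, $\cY_0 = \cY$. Consequently
$$\sigma S \eqdef \overline{S}, \qquad \sigma(S, c) \eqdef (T, c)$$
defines a reversal of $(\cY, \cD)$, and the classes of $\cC$ are the preimages of its orbits. Applying \eqref{eq:quotient} to both $d$ and $\sigma d$ gives
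$$\frac{q^\flat(d)}{q^\flat(S)} = \lambda_S(c) = \frac{q^\flat(\sigma d)}{q^\flat(\sigma S)}.$$
So $q^\flat$ and $q^\flat \circ \sigma$ are positive flows of mass one with the same kernel, and they coincide. By Lemma~\ref{lemma:standard}, $\cV = \Lambda_\star \cW_\sigma(\cY, \cD)$.
\end{proof}

A probability simplex has em-families of every dimension. The manifold of positive kernels on $m$ states, of dimension $m(m - 1)$, behaves differently.

\begin{corollary}
\label{corollary:dimension}
Let $m = \abs{\cX} \geq 3$. The largest dimension of an em-family $\cV \subsetneq \cW(\cX, \cX^2)$ is
$$\max \set{\frac{m(m + 1)}{2} - 1, \; (m - 1)(m - 2) + 1}.$$
The reversible family attains it exactly when $m \leq 5$.
\end{corollary}

\begin{proof}
Write $\cV$ as a standard family, and let $k = \abs{\cY}$ and $m_y = \abs{\kappa^{-1}(y)}$. The fiber of an edge from $y$ to $y'$ supports a coupling, so it has at least $\max(m_y, m_{y'})$ elements. There are thus at most $\min(m_y, m_{y'})$ such edges, and
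$$\dim \cV \leq \abs{\cD} - k \leq \sum_{y, y'} \min(m_y, m_{y'}) - k \leq k(m - 1).$$
For $k \leq m - 2$, this is at most $(m - 1)(m - 2)$. For $k = m - 1$, the sum equals $(m - 1)^2 + 1$, so $\dim \cV \leq (m - 1)(m - 2) + 1$. Kernels invariant under a transposition attain this value. For $k = m$, $\kappa$ is an isomorphism, so $\cV$ is a skew-reversible family of the complete graph. A reversal fixes exactly the $m$ edges $(x, \sigma x)$, and so has $m(m + 1) / 2$ orbits on edges. Then $\dim \cV \leq m(m + 1) / 2 - 1$, with equality for $\cW\rev$.
\end{proof}

\section{The position of the reversible family}
\label{section:reversible}

In this section, $\cE \subset \cX^2$ is any symmetric edge set, and $\cW\rev$ is the family of kernels with a symmetric edge measure. For $e = (x, y) \in \cE$, let $z_e$ be the flow of mass one whose edge part is $(\delta_{(x, y)} + \delta_{(y, x)}) / 2$.

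\subsection{Families contained in the reversible family}

\begin{theorem}
\label{theorem:below}
A set $\cV \subset \cW\rev(\cX, \cE)$ is an em-family if and only if there are distributions $\pi_1, \dots, \pi_k$ whose supports partition $\cX$, and distributions $Q_0, \dots, Q_d$ whose supports partition $\cE$, with the following properties.
\begin{enumerate}
\item[$(i)$] Each $Q_l$ equals $(\Gamma_l + \Gamma_l^\intercal) / 2$ for a coupling $\Gamma_l$ of some $\pi_i$ and $\pi_j$, possibly with $i = j$.
\item[$(ii)$] The edge measures of $\cV$ are the mixtures $\sum_l \xi_l Q_l$ with all $\xi_l > 0$ and $\sum_l \xi_l = 1$.
\end{enumerate}
In particular, every em-family of reversible kernels is standard.
\end{theorem}

\begin{proof}
Given such data, build a graph on $\cY = \set{1, \dots, k}$, with $\Lambda_i = \pi_i$. If $\Gamma_l$ couples $\pi_i$ and $\pi_j$ with $i \neq j$, add two opposite edges between $i$ and $j$, carrying $\Gamma_l$ and $\Gamma_l^\intercal$, and let $\sigma$ exchange them. If $i = j$, add a loop carrying $Q_l$ and fixed by $\sigma$. Let $\sigma$ fix every state. All $\sigma$-invariant edge weights then extend to flows, so $\cV = \Lambda_\star \cW_\sigma(\cY, \cD)$, which is an em-family.

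Conversely, let $\cV \subset \cW\rev$ be an em-family. If it is a single point, take $k = 1$ and $d = 0$. Otherwise, fix $P \in \cV$, and let $q = q_P$ and $\cC = \cC_\cV$. Opposite edges share a class, so for $e = (x, y)$,
\begin{equation}
\label{eq:two-cycle}
\mu(z_e) = \delta_{[e]} - \tfrac{1}{2} \delta_{[x]} - \tfrac{1}{2} \delta_{[y]}.
\end{equation}
This vector is non-zero by Lemma~\ref{lemma:projection}-$(ii)$, hence $\mu_{[e]}(z_e) > 0$. Write the flow of Lemma~\ref{lemma:projection}-$(i)$ as $z_e' = q a_e$, and let $a_{e, c} \geq 0$ be the value of $a_e$ on the class $c$. Then
$$a_{e, c} \, \mu_c(q) = \mu_c(z_e), \qquad c \in \cC.$$
Taking $c = [e]$ and varying $e$, we see that $\mu_c(q) > 0$ for every class $c$ that contains an edge. For such a class $c \neq [e]$, the right-hand side is non-positive, so $a_{e, c} = 0$. The edge part of $z_e'$ is therefore the normalized restriction $Q_{[e]}$ of $q$ to $[e] \cap \cE$.

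Each positive mixture of the flows $z_e'$ lies in $q \cA$, and so defines a member of $\cV = \cV_m(P, \cC)$. Conversely, each edge measure of $\cV$ is a positive mixture of the $Q_{[e]}$. This gives $(ii)$.

Let the $\pi_i$ be the normalized restrictions of $q$ to the non-empty sets $c \cap \cX$. Since $\mu(z_e) = \mu(z_e')$ depends only on $[e]$, so does the unordered pair $[x], [y]$, by \eqref{eq:two-cycle}. The marginal of $Q_{[e]}$ is the state part of $q a_e$, which is proportional to $\pi_i$ on the support of each $\pi_i$. If $[x] = [y]$, then $Q_{[e]}$ is itself the required coupling. Otherwise we take twice its restriction to the edges going from $[x]$ to $[y]$. This gives $(i)$.
\end{proof}

\subsection{Families containing the reversible family}

Consider the simple undirected graph underlying $(\cX, \cE)$. Two of its edges belong to the same \emph{block} if they are equal or lie on a common cycle. We regard a block as a symmetric subset of $\cE$. For a symmetric set $\cS \subset \cE$, let
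$$\cW_\cS \eqdef \set{P \in \cW \colon q_P(x, y) = q_P(y, x) \text{ for all } (x, y) \in \cS}.$$

\begin{theorem}
\label{theorem:above}
The em-families containing $\cW\rev(\cX, \cE)$ are exactly the sets $\cW_\cS$, where $\cS$ is a union of blocks. If the underlying graph is $2$-connected, the only ones are $\cW\rev$ and $\cW$.
\end{theorem}

\begin{proof}
Fix $P \in \cW\rev$. The \emph{current} $J_z(x, y) = (z(x, y) - z(y, x)) / 2$ of a flow $z$ is antisymmetric and satisfies $\sum_y J_z(x, y) = 0$ for all $x$. It is therefore a linear combination of currents around cycles.

Let $\cS$ be a union of blocks, and let $\cC$ pair the opposite edges in $\cS$, all other classes being singletons. Then $\cV_m(P, \cC) = \cW_\cS$, and $\Pi z = z - J_z \unit_\cS$. Every cycle lies in one block, so $J_z \unit_\cS$ also has zero sum at each state. Hence $\Pi z$ is a flow, and $\cW_\cS$ is an em-family by Proposition~\ref{proposition:split}.

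Conversely, let $\cV \supset \cW\rev$ be an em-family. A symmetric flow has one free coordinate for each undirected edge or loop, and $z(x)$ is the sum of the coordinates incident to $x$. So two distinct edges can share a class of $\cC_\cV$ only if they are opposite. Likewise, a state can share its class only if it has a single outgoing edge, and the resulting relations hold on all of $\cW$. By Theorem~\ref{theorem:general}, $\cV = \cW_\cS$, where $\cS$ is the set of non-loop edges that share a class with their opposite. Every non-loop edge outside $\cS$ is a class by itself.

Let $z$ be the flow of mass one around a directed cycle of length at least three, and let $z'$ be given by Lemma~\ref{lemma:projection}. Then $z'$ is symmetric on $\cS$, and equals $z$ on the non-loop edges outside $\cS$. Thus $J_{z'} = J_z \unit_{\cE \setminus \cS}$. As this current has zero sum at each state, the cycle is either contained in $\cS$ or disjoint from it. So $\cS$ is a union of blocks.
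\end{proof}

We can now characterize reversibility without mentioning the direction of time.

\begin{corollary}
\label{corollary:unique}
Suppose that $\abs{\cX} \geq 3$, that every state has a loop, and that the underlying graph is $2$-connected. Then $\cW\rev$ is the only proper em-family on which no ratio $\pi(x) / \pi(y)$ of stationary probabilities, $x \neq y$, is constant.
\end{corollary}

\begin{proof}
The reversible family has this property, as one sees by varying the weights of the loops. Let $\cV$ be any em-family with the property. By Theorem~\ref{theorem:loops}, $\cC_\cV$ is split, and by hypothesis each state is a class by itself. For $e = (x, y)$, the non-negative flow $\Pi z_e$ thus vanishes on all states other than $x$ and $y$. Among edges, it is positive exactly on the classes of $(x, y)$ and $(y, x)$.

Taking $x = y$ shows that each loop is a class by itself. For $x \neq y$, it follows that $\Pi z_e$ uses only the edges $(x, y)$ and $(y, x)$. In both cases $\Pi z_e = z_e$. So $\Pi$ fixes all symmetric flows, and $\cW\rev \subset \cV$. We conclude by Theorem~\ref{theorem:above}.
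\end{proof}

\section{A non-standard em-family}
\label{section:exotic}

Theorems~\ref{theorem:positive} and~\ref{theorem:below} suggest that every em-family over every graph might be standard, at least as an abstract statistical manifold. We show that this is false. Call two m-families \emph{similar} if there is a bijection between them that is affine on flows and multiplies the Fisher metric by a constant. For a curve of kernels $P_\xi$ with flows $q_\xi$, the Fisher metric is
\begin{equation}
\label{eq:fisher}
\mathfrak{g}(\xi) = \sum_{e \in \cE} q_\xi(e) \left( \frac{d}{d\xi} \log P_\xi(e) \right)^2 = \sum_{u \in \cU} \eps(u) \frac{\dot{q}_\xi(u)^2}{q_\xi(u)}.
\end{equation}
When $q_\xi$ is affine in $\xi$, this is a rational function, and the cross-ratios of its poles are invariant under similarity.

\begin{lemma}
\label{lemma:cross-ratio}
Let a one-dimensional standard family be parametrized affinely. If $\xi_1, \dots, \xi_4$ are distinct poles of $\mathfrak{g}$, then
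$$\frac{(\xi_1 - \xi_3)(\xi_2 - \xi_4)}{(\xi_1 - \xi_4)(\xi_2 - \xi_3)} \in \set{\pm 2^n \colon n \in \mathbb{Z}}.$$
\end{lemma}

\begin{proof}
Coupling embeddings are affine isometries, so we may assume that the family is $\cW(\cY, \cD)$ or $\cW_\sigma(\cY, \cD)$. In the first case, let $\sigma$ denote the identity. The space $\cL$ of $\sigma$-invariant flows has dimension two. Extend $q_\xi$ affinely to all $\xi \in \R$. By \eqref{eq:fisher}, for each $i$ there is a $u_i$ with $q_{\xi_i}(u_i) = 0$. The elements of $\cL$ that vanish at $u_i$ are the multiples of $q_{\xi_i}$.

Flows are the circulations of the directed graph on ports that has an arc $y^- \to y^+$ for each state $y$, and an arc $s(d)^+ \to t(d)^-$ for each edge $d$. After reversing the arcs on which $q_{\xi_i}$ is negative, we can find a directed cycle in its support. This gives a non-zero flow $\gamma$ with values in $\set{0, \pm 1}$, such that $\gamma(u) q_{\xi_i}(u) > 0$ whenever $\gamma(u) \neq 0$. The flow $\gamma \circ \sigma$ has the same properties. Hence $\gamma + \gamma \circ \sigma$ is a non-zero element of $\cL$ that vanishes at $u_i$, and it takes values in $\set{0, \pm 1, \pm 2}$.

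It follows that ratios of non-zero values of $q_{\xi_i}$ are signed powers of two. Since $q_\xi(u_j)$ is a non-zero multiple of $\xi - \xi_j$, the cross-ratio equals
$$\frac{q_{\xi_1}(u_3)}{q_{\xi_1}(u_4)} \cdot \frac{q_{\xi_2}(u_4)}{q_{\xi_2}(u_3)},$$
which proves the claim.
\end{proof}

\begin{theorem}
\label{theorem:exotic}
There is a graph $\cE \subset \cX^2$ on eleven states, and an em-family $\set{P_\xi \colon 0 < \xi < 1} \subset \cW(\cX, \cE)$ with mixture parameter $\xi$, whose Fisher metric is
$$\mathfrak{g}(\xi) = \frac{1}{(1 + \xi) \, \xi \, (1 - \xi)(2 - \xi)}.$$
It is not similar to any standard family. In particular, it is not similar to any em-family of positive kernels or of reversible kernels.
\end{theorem}

\begin{proof}
Join five states $1, \dots, 5$ by the ten paths listed below. A path of length one is an edge, and each of the six paths of length two passes through a new state of its own. The last row will be explained shortly.
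\begin{center}
\small
\begin{tabular}{|l|cccccccccc|}
\hline
Path & $1 {\to} 3$ & $1 {\to} 5$ & $2 {\to} 3$ & $2 {\to} 4$ & $3 {\to} 1$ & $3 {\to} 5$ & $4 {\to} 1$ & $4 {\to} 2$ & $5 {\to} 2$ & $5 {\to} 4$ \\ \hline
Length & $2$ & $2$ & $1$ & $2$ & $2$ & $2$ & $1$ & $2$ & $1$ & $1$ \\
Flow & $b$ & $2a$ & $a + b$ & $a$ & $a$ & $2b$ & $a + b$ & $b$ & $2a$ & $2b$ \\
Weight & $Y$ & $2X$ & $1$ & $X$ & $X$ & $2Y$ & $1$ & $Y$ & $X$ & $Y$ \\ \hline
\end{tabular}
\end{center}
The inflow and the outflow both equal $\ell = 2a + b$ at states $1$ and $2$, $\ell' = a + 2b$ at states $3$ and $4$, and $2(a + b)$ at state $5$. We thus have a two-dimensional space of flows, with mass $12(a + b)$. Its positive elements of mass one are given by $a = \xi / 12$ and $b = (1 - \xi) / 12$, with $0 < \xi < 1$. They define an m-family $\set{P_\xi}$.

To see that it is an e-family, put
$$r = \left( \frac{\ell}{\ell'} \right)^{1/3}, \qquad X = \frac{a r}{\ell} = \frac{a}{r^2 \ell'}, \qquad Y = \frac{b r^2}{\ell} = \frac{b}{r \ell'},$$
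and define on the states $1, \dots, 5$ the functions
$$v = \left( r, \; \frac{\ell}{r(a + b)}, \; \frac{1}{r}, \; \frac{r \ell'}{a + b}, \; 1 \right), \qquad h = (1, 0, 1, 0, 1).$$
The probability of the path $x \to y$ is its flow divided by the flow at $x$. Multiplying it by $v(x) / v(y)$ gives the weight in the table. Moreover, the length of the path is $h(y) - h(x)$ plus twice the degree of its weight as a monomial in $X$ and $Y$.

Consider a closed walk whose weights multiply to $2^{N} X^{N_X} Y^{N_Y}$, where $N$ counts the visits to state $5$. The terms in $v$ and $h$ telescope, so this monomial is the probability of the walk, and its length is $2(N_X + N_Y)$. Let $K$ equal $\log 2$ on the edges entering state $5$, and zero elsewhere. Let $g$ be the indicator of the first edges of the paths of weight $X$ or $2X$. Then
$$\log P_\xi - K - \theta g - \tfrac{1}{2} \log Y, \qquad \text{with } \theta = \log \frac{X}{Y} = \log \frac{a}{b r},$$
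sums to zero along every closed walk. The flows of closed walks span $\cZ$, so $\log P_\xi - K - \theta g \in \cN$ by \eqref{eq:duality}. As $\log r$ is bounded, $\theta$ takes every real value when $\xi$ ranges over $(0, 1)$. Hence $\set{P_\xi} = \set{P_{1/2} \oplus \theta g \colon \theta \in \R}$ is an e-family.

In \eqref{eq:fisher}, each intermediate state cancels one of its two edges, and the multiples of $a + b$ contribute nothing. The remaining terms give
$$\mathfrak{g}(\xi) = \frac{1}{2 \xi} + \frac{1}{2(1 - \xi)} - \frac{1}{6(1 + \xi)} - \frac{1}{6(2 - \xi)} = \frac{1}{(1 + \xi) \, \xi \, (1 - \xi)(2 - \xi)}.$$
The poles $-1, 0, 1, 2$ have cross-ratio $4/3$, so by Lemma~\ref{lemma:cross-ratio} the family is not similar to a standard one. The last claim follows from Theorems~\ref{theorem:positive} and~\ref{theorem:below}.
\end{proof}

\begin{remark}
Over a general graph, Theorem~\ref{theorem:general} determines the em-families through each kernel, but it does not list them up to similarity. Theorem~\ref{theorem:exotic} shows that such a list needs constructions other than quotients and time reversal. We do not know a complete set of them.
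\end{remark}

\end{document}
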